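# Adjacencies of trigonal plane curve singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the adjacency problem for plane curve singularities of multiplicity at most three and for those of multiplicity four with a simple tangent. The answer consists of three inequalities and three series of exceptions. We also find the largest $\mathbf A_n$-singularity of a curve of bidegree $(3,b)$.

## 1. Introduction

The adjacency problem asks which singularities appear in the deformations of a given one. In this paper we solve it for several of Arnold's infinite series, with no restriction on the Milnor number or modality.

A reduced plane curve germ $\{f=0\}$ is said to *deform to* a topological type $Y$ if there is a sequence $f_\nu\to f$, converging uniformly near the origin, such that the curves $\{f_\nu=0\}$ have singular points of type $Y$ tending to the origin. By finite determinacy, this means that $Y$ occurs arbitrarily close to the central fiber in a versal deformation of $f$.

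The adjacencies of simple singularities were found by V. I. Arnold [A1], and those of unimodal ones by E. Brieskorn [B]. For higher modality, Arnold's classification [A2] contains partial lists. The deformations that are linear in the parameter are completely described by M. Alberich-Carramiñana and J. Roé [AR]; see also [FPP]. Much less is known about nonlinear deformations. As a first case, P. Feller [F, §2] asked to which $\mathbf A_n$ the germ $y^p=x^q$ deforms, and he solved the analogous problem on cobordisms of torus knots for $p=3,4$.

We call a singularity *trigonal* if either its multiplicity is at most three, or its multiplicity is four and its tangent cone has a simple component. These singularities are listed in Table 1, in the notation of [A2]. We extend this notation by letting $\mathbf J_{1,p}=\mathbf D_{4+p}$ and $\mathbf Z_{0,p}=\mathbf X_{1,p}$. The table also defines two invariants, the *level* $\ell$ and the *codimension* $c$. (The latter is the Milnor number minus the modality.)

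**Table 1.** Trigonal singularities ($n,k\ge1$, $p\ge0$, $i=0,1,2$)

| Type | Representative | mult | $\ell$ | $c$ |
|---|---|---|---|---|
| $\mathbf A_n$ | $y^2+x^{n+1}$ | 2 | $0$ | $n$ |
| $\mathbf J_{k,p}$ | $y^3+x^ky^2+x^{3k+p}$ | 3 | $6k$ | $5k+p-1$ |
| $\mathbf E_{6k+i}$ | $y^3+x^{3k+1}$, $\ y^3+x^{2k+1}y$, $\ y^3+x^{3k+2}$ | 3 | $6k+i+2$ | $5k+i+1$ |
| $\mathbf Z_{k-1,p}$ | $x\cdot(\mathbf J_{k,p})$ | 4 | $6k+6$ | $5k+p+3$ |
| $\mathbf Z_{6k+i+5}$ | $x\cdot(\mathbf E_{6k+i})$ | 4 | $6k+i+8$ | $5k+i+5$ |

**1.1. Main Theorem.** *Let $X\ne Y$ be topological types of plane curve singularities, with $X$ trigonal. The following are equivalent:*

1. *some germ of type $X$ deforms to $Y$;*
2. *every germ of type $X$ deforms to $Y$;*
3. *$Y$ is trigonal, one has*
$$\operatorname{mult}Y\le\operatorname{mult}X,\qquad \ell(Y)\le\ell(X),\qquad c(Y)<c(X),$$
*and $(X,Y)$ is none of the pairs*
$$(\mathbf Z_{6k-1},\mathbf J_{k,0}),\ k\ge2;\qquad(\mathbf Z_{6k+1},\mathbf J_{k,2}),\ k\ge2;\qquad(\mathbf Z_{k-1,p},\mathbf J_{k,p+3}),\ k\ge1,\ p\ne1.$$

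Thus, for double and triple points the level and codimension are the only obstructions. The inequality $c(Y)<c(X)$ is not a formal consequence of (1), since a germ with special moduli could deform to a stratum of larger codimension. For collections of singular points the moduli do matter; see Remark 4.4. The theorem makes no claim about germs $X$ that are not trigonal.

Taking $Y=\mathbf A_n$, we obtain the answer to Feller's question for $p=3$.

**1.2. Corollary.** *A trigonal singularity $X$ of multiplicity at least three deforms to $\mathbf A_n$ if and only if $n<c(X)$. In particular, a germ topologically equivalent to $y^3=x^q$, $q\ge3$, deforms to $\mathbf A_n$ if and only if $n\le(5q-4)/3$.*

For knots, this is exactly the bound for optimal cobordisms in [F, Theorem 1].

A polynomial has *bidegree* $(3,b)$ if it is a combination of monomials $x^iy^j$ with $i/b+j/3\le1$. Let $N(3,b)$ be the largest $n$ for which such a polynomial can define a curve with a point of type $\mathbf A_n$. J. Schneider [S] computed this number for $b\le12$.

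**1.3. Theorem.** *One has $N(3,b)=\lfloor(5b-4)/3\rfloor$ for all $b\ge3$.*

The polynomials behind Theorem 1.3 are classical. They come from the extremal cases of Davenport's inequality [Da] and its variants, constructed by W. Stothers [St] and U. Zannier [Z]. Their use for trigonal curves goes back to S. Orevkov [O]. By rescaling, they give deformations of quasihomogeneous germs. The main step in the proof of Theorem 1.1 is to glue such curves into arbitrary germs.

**1.4. Contents of the paper.** In §2 we describe triple points by their Weierstrass coefficients and derive the necessary inequalities from the action of the braid group $\mathbb B_3$ on the real line. The estimate is of the kind used by J. Milnor [M] and J. Wood [W] for flat bundles. In §3 we construct deformations by gluing two $j$-invariants along a short slit. Theorem 1.1 is proved in §4, where quadruple points are reduced to triple points with an additional singular point. Theorem 1.3 is proved in §5.

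## 2. The Weierstrass model

**2.1. Pairs and their types.** A *pair* consists of two holomorphic functions $A(x)$, $B(x)$ such that $\Delta=A^3-B^2\not\equiv0$. It defines the curve
$$y^3-3Ay+2B=0.$$
Any reduced monic cubic polynomial in $y$ is brought to this form by a shift of $y$. By the Weierstrass preparation theorem, so is any triple point, together with its deformations.

At a point $x_0$, put
$$\ell=\min(3\operatorname{ord}A,\,2\operatorname{ord}B),\qquad\delta=\operatorname{ord}\Delta,\qquad p=\delta-\ell .$$
Then $\ell$ is divisible by $2$ or $3$, one has $p\ge0$, and $p>0$ implies $6\mid\ell$. We call $T=(\ell,p)$ the *type* of the pair at $x_0$, and we define its *weight* as
$$w(T)=\delta-\lfloor\ell/6\rfloor .$$
If no point is mentioned, $x_0=0$ is understood.

*Twisting* at $x_0$ replaces $(A,B)$ with $((x-x_0)^2A,(x-x_0)^3B)$. It multiplies the three roots $y$ by $x-x_0$. Hence it adds $6$ to $\ell$ and $5$ to $w$, preserves $p$, and multiplies the local braid monodromy by the full twist $\tau=(\sigma_1\sigma_2)^3\in\mathbb B_3$. The types at other points do not change.

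Table 2 shows the singular point of the curve over $x_0$ and the braid monodromy $\beta(T)$ about $x_0$. The first four rows are read from the Newton polygon, and the others follow by twisting. This is the usual correspondence with singular elliptic fibers; cf. [D1, Table 1 and §4].

**Table 2.** Types of pairs ($k\ge1$, $i=0,1,2$)

| $T$ | Singular point | $\beta(T)$ |
|---|---|---|
| $(0,p)$ | $\mathbf A_{p-1}$ (none if $p\le1$) | $\sigma_1^p$ |
| $(2,0)$ | none | $\sigma_1\sigma_2$ |
| $(3,0)$ | $\mathbf A_1$ | $\sigma_1\sigma_2\sigma_1$ |
| $(4,0)$ | $\mathbf A_2$ | $(\sigma_1\sigma_2)^2$ |
| $(6k,p)$ | $\mathbf J_{k,p}$ | $\tau^k\sigma_1^p$ |
| $(6k+i+2,0)$ | $\mathbf E_{6k+i}$ | $\tau^k\beta(i+2,0)$ |

A type $T$ is *singular* if the curve has a singular point $Y$ over $x_0$. In this case
$$\ell(Y)\le\ell(T),\qquad c(Y)\le w(T)-1.\tag{2.1}$$
For each double or triple point $Y$ there is exactly one type with equality in both places. We denote it by $T(Y)$.

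**2.2. Definition.** A pair *deforms to* $(T_1,\dots,T_s)$ if, on some disk about $0$, it is the uniform limit of pairs $(A_\nu,B_\nu)$ having types $T_1,\dots,T_s$ at distinct points $x_1,\dots,x_s$, which depend on $\nu$ and tend to $0$.

Fix $N>\max\delta(T_i)$. The type at $x_i$ depends only on the pair modulo $(x-x_i)^N$. We may therefore replace $A_\nu-A$ and $B_\nu-B$ with their remainders modulo $\prod(x-x_i)^N$, which tend to zero by Cauchy's formula. Thus the perturbations can be taken to be polynomials of bounded degree. In particular, a diagonal argument shows that the property in Definition 2.2 passes to uniform limits on a fixed disk.

**2.3. Lemma.**

1. *A pair deforms to $((\ell,p),T_2,\dots,T_s)$ if and only if its twist at $0$ deforms to $((\ell+6,p),T_2,\dots,T_s)$.*
2. *If a pair deforms to $(T_1,T_2,\dots,T_s)$, it also deforms to $(T_1',T_2,\dots,T_s)$ in each of the following cases:*
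   - *$T_1=(0,n)$ and $T_1'=(0,n')$ with $n'<n$;*
   - *$T_1'=(\ell',0)$ is a type with $6\nmid\ell'$ and $\ell'\le\ell(T_1)$.*

*Proof.* For (1), twist or untwist $(A_\nu,B_\nu)$ at $x_1$. Convergence is preserved, by the maximum principle.

For (2), let $h=\prod_{i>1}(x-x_i)^N$ and take a small generic $\varepsilon$. In the first case, $B_\nu(x_1)\ne0$, and we add $\varepsilon h\,(x-x_1)^{n'}$ to $B_\nu$. In the second case, we add $\varepsilon h\,(x-x_1)^{\lceil\ell'/3\rceil}$ to $A_\nu$ and $\varepsilon h\,(x-x_1)^{\lceil\ell'/2\rceil}$ to $B_\nu$. ∎

**2.4. The action on the line.** Send $\sigma_1$ and $\sigma_2$ to the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. They act on the circle $\mathbb{RP}^1=\mathbb R/\mathbb Z$, parametrized by the clockwise angle divided by $\pi$. Lift each to the homeomorphism of $\mathbb R$ that has fixed points. Then both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ become the translation by $1/2$. We obtain an action of $\mathbb B_3$ on $\mathbb R$ by increasing homeomorphisms, in which $\tau(\xi)=\xi+1$.

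**2.5. Lemma.** *Let $\beta$ be conjugate to $\beta(\ell,p)$, and let $k=\lfloor\ell/6\rfloor$. Then*
$$\xi+k\le\beta(\xi)<\xi+k+1\quad\text{for all }\xi\in\mathbb R.$$
*Equality is attained at some point if and only if $6\mid\ell$.*

*Proof.* The statement is invariant under conjugation and compatible with multiplication by $\tau$. So we may assume that $k=0$ and $\beta=\beta(\ell,p)$.

The map $\sigma_1^p$ fixes the integers and moves no point to the left, which settles the case $\ell=0$. If $\ell=2,3,4$, then $\beta^6$ is the translation by $\ell$. Hence $\beta(\xi)-\xi$ is never an integer. By continuity it stays in one interval $(n,n+1)$, and $6n<\ell<6n+6$ gives $n=0$. ∎

**2.6. Proposition.** *If a pair of type $T$ deforms to $T'$, then $\ell(T')\le\ell(T)$, and either $T'=T$ or $w(T')\le w(T)-1$. If it deforms to $(T',T'')$ with $T''$ singular, then $w(T')\le w(T)-2$.*

*Proof.* The inequality for the levels follows from the semicontinuity of the orders of $A$ and $B$.

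Let $\delta$, $k=\lfloor\ell/6\rfloor$ and $\delta'$, $k'$ be the invariants of $T$ and $T'$. Choose a small closed disk in which $\Delta$ has no zeros except possibly $0$. For large $\nu$, the function $\Delta_\nu$ has $\delta$ zeros in the disk, and the braid monodromy $\beta$ along the boundary is conjugate to $\beta(T)$. This braid is a product of conjugates of the local monodromies, which can be taken in any prescribed order.

Put $n=\delta-\delta'$. If $n=0$, then $\beta(T)$ and $\beta(T')$ are conjugate. By Lemma 2.5, one has $k=k'$, and the two levels are either both divisible by $6$ or both not. Together with $\delta=\delta'$, this gives $T=T'$.

Let $n>0$. Each braid in Table 2 is a positive word whose length is the order of the discriminant. Therefore
$$\beta=\beta'\gamma_n\cdots\gamma_1,$$
where $\beta'$ is conjugate to $\beta(T')$ and each $\gamma_i$ is conjugate to $\sigma_1$. The braid of a singular type is conjugate to a positive word ending in $\sigma_1^2$, as one sees from Table 2 and the identity $(\sigma_1\sigma_2)^2=\sigma_1^2\sigma_2\sigma_1$. So, in the presence of $T''$, we can arrange that $\gamma_1=\gamma_2$. Put $e=2$ in this case and $e=1$ otherwise.

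Take a fixed point $\xi$ of $\gamma_1$. The first $e$ maps $\gamma_i$ fix it, and each of the others moves points by less than $1$. Hence
$$\xi+k\le\beta(\xi)\le\beta'(\xi+n-e)<\xi+n-e+k'+1.$$
Thus $k-k'\le n-e$, and $w(T)-w(T')=n-(k-k')\ge e$. ∎

## 3. Skeletons and gluing

**3.1. Skeletons.** We use the description of trigonal curves by dessins d'enfants; see [O] and [D2]. A *skeleton* is a connected bipartite graph in the sphere whose $\bullet$-vertices have valency $3$ and whose $\circ$-vertices have valency $2$, except that one vertex, called *special*, may have smaller valency. Its *level* $\ell$ is the number of edges. The special vertex is:

- absent, if $\ell\equiv0\bmod 6$;
- a bivalent $\bullet$, if $\ell\equiv2\bmod 6$;
- a monovalent $\circ$, if $\ell\equiv3\bmod 6$;
- a monovalent $\bullet$, if $\ell\equiv4\bmod 6$.

The *size* of a face is the number of its corners at $\bullet$-vertices.

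By the Riemann existence theorem, a skeleton is the preimage of $[0,1]$ under a rational function $\varphi$ of degree $\ell$ with no critical values other than $0,1,\infty$. The $\bullet$- and $\circ$-vertices lie over $0$ and $1$, respectively, with multiplicities equal to their valencies. Each face contains one pole, whose order is the size of the face.

**3.2. Lemma.** *Let $\ell>0$ be divisible by $2$ or $3$, and let $w=w(\ell,0)$. There is a skeleton of level $\ell$ with faces of sizes $w-1,1,\dots,1$. If $\ell\ge8$, there is also one with faces of sizes $w-2,2,1,\dots,1$. If $\ell=6$, there is one with faces of sizes $2,2,2$.*

*Proof.* We omit the bivalent $\circ$-vertices from the descriptions. A *dumbbell* is a pair of loops joined by an edge. Start with the following skeletons, in which the loops bound disjoint disks.

| $\ell$ | Skeleton | Faces |
|---|---|---|
| 2 | a circle with one $\bullet$ | $1,1$ |
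| 3 | a loop with a tail ending at a $\circ$ | $2,1$ |
| 4 | a loop with a tail ending at a $\bullet$ | $3,1$ |
| 6 | a dumbbell | $4,1,1$ |
| 6 | two vertices joined by three edges | $2,2,2$ |
| 8 | a dumbbell with an extra $\bullet$ on the joining edge | $6,1,1$ |
| 8 | a dumbbell with an extra $\bullet$ on a loop | $5,2,1$ |

For $\ell=3,4,6,8$, the skeleton with faces $w-1,1,\dots$ has an edge with the largest face on both sides. On such an edge one can perform either of two operations:

- insert a vertex and attach to it a new edge ending in a loop, which adds $5$ to the size of this face and creates a face of size $1$;
- replace a segment of the edge with a bigon, which adds $4$ to the size of this face and creates a face of size $2$.

Both operations add $6$ to $\ell$, hence $5$ to $w$, and leave an edge of the same kind. The lemma follows by induction. ∎

The next statement is our source of nonlinear deformations. Its proof uses the classical operation of joining two branched coverings along a slit.

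**3.3. Proposition.** *Assume that there is a skeleton of level $\ell$ with faces of sizes $n_0,n_1,\dots,n_s$, listed in any order. Then every pair of type $(\ell,p)$ deforms to*
$$\bigl((0,n_0+p),(0,n_1),\dots,(0,n_s)\bigr).$$

*Proof.* *Step 1: a normalization.* Let $j=A^3/\Delta$, so that $j-1=B^2/\Delta$. Denote by $v=j(0)$ its value and by $d$ its local degree at $0$. An arbitrarily small polynomial perturbation of the pair, preserving its type, makes $v$ and $d$ as in the table below. Indeed, if $6\nmid\ell$, we make the orders of $A$ and $B$ equal to $\lceil\ell/3\rceil$ and $\lceil\ell/2\rceil$. If $\ell=6k$ and $p=0$, we choose generic coefficients of $x^{2k}$, $x^{2k+1}$ in $A$ and of $x^{3k}$ in $B$. Since the conclusion passes to limits, it suffices to treat such pairs.

Let $\varphi$ be the function of the skeleton. Choose a point $u\in\varphi^{-1}(v)$ as in the table, and let $e$ be the local degree of $\varphi$ at $u$.

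| Case | $v$ | $d$ | $u$ | $e$ |
|---|---|---|---|---|
| $p>0$ | $\infty$ | $p$ | the pole in the face of size $n_0$ | $n_0$ |
| $p=0$, $\ell\equiv0\bmod6$ | $\ne0,1,\infty$ | $1$ | any | $1$ |
| $\ell\equiv2\bmod6$ | $0$ | $1$ | the special vertex | $2$ |
| $\ell\equiv3\bmod6$ | $1$ | $1$ | the special vertex | $1$ |
| $\ell\equiv4\bmod6$ | $0$ | $2$ | the special vertex | $1$ |

After a change of the coordinate $x$, we have $j=v+x^d$, or $j=x^{-d}$ if $v=\infty$. We regard this expression as a rational function on the whole $x$-sphere.

*Step 2: the gluing.* For small $t>0$, the function $j$ maps the segment $[0,t]$ homeomorphically onto an arc issuing from $v$ and otherwise avoiding $0,1,\infty$. Lift this arc under $\varphi$ to an arc issuing from $u$. Cut the $x$-sphere along $[0,t]$, cut the domain of $\varphi$ along the lift, and glue the left bank of each cut to the right bank of the other, matching points with equal values.

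The result is a sphere $S_t$, on which $j$ and $\varphi$ define a branched covering $j_t\colon S_t\to\mathbb P^1$. We give $S_t$ the induced complex structure. The points $0$ and $u$ merge into one point $o$, of local degree $d+e$. All other points over $0,1,\infty$ keep their local degrees.

*Step 3: convergence.* Let $z\colon S_t\to\mathbb P^1$ be the isomorphism with $z(o)=0$ and $z=x+O(1)$ at $x=\infty$. The function
$$z(t\zeta)/t=\zeta+b_0+b_1\zeta^{-1}+\cdots$$
is univalent in $|\zeta|>1$. For such a function, $|b_n|\le1$ for $n\ge1$, and all omitted values lie within distance $2$ of $b_0$. These are the area theorem and its standard consequence; see [Du, Chapter 2].

Since $0$ is omitted, $|b_0|\le2$. Thus all points coming from the domain of $\varphi$ lie in the disk $|z|\le4t$, and $|z-x|\le3t$ for $|x|\ge2t$. Consequently, regarded as a rational function of $z$, the map $j_t$ converges to $j$ locally uniformly on $\mathbb C\smallsetminus0$ as $t\to0$. From now on we denote its argument by $x$.

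*Step 4: the pairs.* Fix a small closed disk $U$ about $0$. We require that $A$, $B$ be holomorphic and $\Delta/x^\delta$ have no zeros on a slightly larger disk, and that $j\ne0,1,\infty$ there, except possibly at $0$.

For small $t$, the points of $U$ where $j_t$ equals $0$, $1$, or $\infty$ are exactly those coming from the domain of $\varphi$. By the table in Step 1, all zeros of $j_t$ in $U$ are triple and all zeros of $j_t-1$ are double. The poles $x_0,\dots,x_s$ tend to $0$ and have orders $n_0+p,n_1,\dots,n_s$, whose sum is $\ell+p=\delta$. Put
$$\Delta_t=\frac{\Delta}{x^\delta}\,(x-x_0)^{p}\prod_{i=0}^s(x-x_i)^{n_i}.$$
Then there are holomorphic functions $A_t$, $B_t$ on $U$ with
$$A_t^3=j_t\Delta_t,\qquad B_t^2=(j_t-1)\Delta_t .$$
One has $A_t^3-B_t^2=\Delta_t$ and $A_t(x_i)\ne0$, so the types at the points $x_i$ are as required.

On $\partial U$, and hence on $U$, the functions $A_t^3$ and $B_t^2$ converge uniformly to $A^3$ and $B^2$. Choose the roots so that $A_t\to A$ and $B_t\to B$ at one interior point where $AB\ne0$. By Montel's theorem, $(A_t,B_t)\to(A,B)$ uniformly on a smaller disk. ∎

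## 4. Proof of Theorem 1.1

We first solve the problem for pairs, without and with an additional singular point.

**4.1. Proposition.** *If $\ell(T')\le\ell(T)$ and $w(T')<w(T)$, then every pair of type $T$ deforms to $T'$.*

*Proof.* If $6\nmid\ell(T')$, apply Lemma 2.3(2) to the constant deformation. Otherwise, Lemma 2.3(1) reduces the statement to the case $T'=(0,n)$ with $n<w(T)$.

Let $T=(\ell,p)$. If $\ell=0$, then $n<p$ and Lemma 2.3(2) applies. If $\ell>0$, then Lemma 3.2 and Proposition 3.3 give a deformation to $(0,m)$, where $m=w(\ell,0)-1+p=w(T)-1$. Lemma 2.3(2) lowers $m$ to $n$. ∎

**4.2. Proposition.** *Assume that $\ell(T')<6$, $\ell(T')\le\ell(T)$, and $w(T')\le w(T)-2$. If $(T,T')$ is one of*
$$\bigl((2,0),(0,0)\bigr),\qquad\bigl((4,0),(0,2)\bigr),\qquad\bigl((6,p),(0,p+3)\bigr),\ p\ne1,\tag{4.1}$$
*then no pair of type $T$ deforms to $(T',T'')$ with $T''$ singular. In all other cases, every pair of type $T$ does so for some singular $T''$.*

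*Proof.* *The exceptions.* In the first case of (4.1) the curve is nonsingular, and so are its small deformations. For the other two we use the theorem of Grothendieck and Lyashko [L]: if a simple singularity deforms to a collection of singular points on one curve, then the disjoint union of their Dynkin diagrams is obtained from the original diagram by removing vertices.

Thus $\mathbf A_2$ cannot split into two singular points. A deformation of $\mathbf D_{p+4}$ to $\mathbf A_{p+2}$ and another singular point requires that the removal of one vertex leave $\mathbf A_{p+2}+\mathbf A_1$. This is possible only for $\mathbf D_5$, that is, for $p=1$.

*The case $T'=(0,n)$.* Let $T=(\ell,p)$. By Lemma 2.3(2), it is enough to realize the largest value of $n$ that is not excluded.

- If $\ell=0$, then $p\ge2$ and $B(0)\ne0$. Keep $A$, put $\Delta_t=\Delta\cdot\bigl((x-t)/x\bigr)^{p-2}$, and let $B_t=(A^3-\Delta_t)^{1/2}$. This gives the types $(0,p-2)$ and $(0,2)$.
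- If $\ell=2$, there is nothing to prove.
- If $\ell=3$ or $4$, we need $n=1$. Apply Proposition 3.3 to the skeleton with faces $2,1$ or $3,1$.
- If $\ell=6$ and $p\ne1$, we need $n=p+2$. Use the skeleton with faces $2,2,2$.
- If $\ell=6$ and $p=1$, we need $n=4$. Use the dumbbell, with its faces ordered as $1,4,1$. This gives $(0,2)$, $(0,4)$, $(0,1)$.
- If $\ell\ge8$, we need $n=w(T)-2$. Use the second skeleton of Lemma 3.2.

*The case $T'=(r,0)$, $r=2,3,4$.* By Lemma 2.3(2), it suffices to find a deformation that is singular over $x=0$ and has level at least $r$ at $x=t$. The hypotheses leave two possibilities: either $T=(4,0)$ and $r=2$, or $\ell(T)\ge6$. Moreover, $T\ne(6,0)$ if $r=4$.

Let $\ell(T)\ge6$. Choose a tangent $y=\lambda x$ of the triple point, taking a multiple one if $T\ne(6,0)$. In the coordinate $\eta=y-\lambda x$, the curve is
$$\eta^3+a_1\eta^2+a_2\eta+a_3=0,\qquad x\mid a_1,\quad x^2\mid a_2,\quad x^4\mid a_3,$$
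and $x^3\mid a_2$ if the tangent is multiple. Put $\theta=(x-t)/x$. Replace $(a_1,a_2,a_3)$ with $(\theta a_1,\theta a_2,\theta^2a_3)$ if $r\le3$, and with $(\theta a_1,\theta^2a_2,\theta^2a_3)$ if $r=4$. The curve remains singular at the origin. The formulas
$$-3A=a_2-\tfrac13a_1^2,\qquad 2B=a_3-\tfrac13a_1a_2+\tfrac2{27}a_1^3$$
show that the level at $x=t$ is at least $3$ or $4$, respectively.

Finally, let $T=(4,0)$, so that $A=A_2x^2+\cdots$ and $B=B_2x^2+\cdots$ with $B_2\ne0$. Let $s=O(t^{2/3})$ be a root of
$$s^3+3A_2t^2s-2B_2t^2=0,$$
and put
$$A_t=(x-t)\Bigl(\frac Ax-\frac{s^2}t\Bigr),\qquad B_t=(x-t)\Bigl(\frac Bx-\frac{s^3}t\Bigr).$$
This pair tends to $(A,B)$ and has level at least $2$ at $x=t$. One has $A_t(0)=s^2$ and $B_t(0)=s^3$, and the equation for $s$ says that $3sA_t'(0)=2B_t'(0)$. Hence the curve is singular at $(0,s)$. ∎

**4.3. Proof of Theorem 1.1.** Clearly, (2) implies (1). If $X=\mathbf A_n$, the theorem is classical [A1].

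If $X$ is a triple point, a germ of type $X$ and its deformations are given by pairs, and the exceptions in (3) do not occur. Then (1) implies (3) by Proposition 2.6 and (2.1), and (3) implies (2) by Proposition 4.1 applied to $T(X)$ and $T(Y)$.

Now let $X$ have multiplicity four. The simple tangent belongs to a smooth branch, which we take for $\{x=0\}$. The germ is then
$$f=xg,\qquad g=y^3-3Ay+2B,$$
where $g$ has a triple point. Let $T$ be the type of the twisted pair $(x^2A,x^3B)$. By Table 1,
$$\ell(T)=\ell(X)\ge12,\qquad w(T)=c(X)+2.\tag{4.2}$$

Since $f_x(0,y)=y^3$, Weierstrass division shows that the Tjurina algebra of $f$ is generated by $1,y,y^2$ over $\mathbb C\{x\}$. Hence $f$ has a versal deformation of the form
$$f_t=xy^3+a_1(x)y^2+a_2(x)y+a_3(x).$$
Put
$$F_t(x,\eta)=x^2f_t(x,\eta/x)=\eta^3+a_1\eta^2+xa_2\eta+x^2a_3 .\tag{4.3}$$
This is a deformation of the pair $(x^2A,x^3B)$, and the curve $\{F_t=0\}$ has a singular point $P$ at the origin. Over $x\ne0$, the curves $\{f_t=0\}$ and $\{F_t=0\}$ are isomorphic.

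*(1) implies (3).* Consider a sequence of curves $\{f_t=0\}$ with points of type $Y$ tending to the origin. Passing to a subsequence, we may assume that all types involved are constant and that one of the following cases holds.

*Case 1: the points lie off the line $x=0$.* Then $\operatorname{mult}Y\le3$, and our pair of type $T$ deforms to $(T',T'')$, where $T'$ carries the point $Y$ and $T''$ is singular. Proposition 2.6, (2.1) and (4.2) give
$$\ell(Y)\le\ell(X),\qquad c(Y)\le w(T)-3<c(X).$$
If $(X,Y)$ were one of the exceptional pairs, untwisting $k$ times by Lemma 2.3(1) would produce one of the deformations excluded in (4.1).

*Case 2: the points lie on the line $x=0$, and $F_t$ has level at least $12$ there.* Then $f_t=xg_t$, where $g_t$ is a monic cubic with a triple point over $x=0$. So $Y$ is trigonal of multiplicity four. The inequalities in (3) are those already proved for the triple points of $g$ and $g_t$, since multiplication by $x$ adds $6$ to $\ell$ and $4$ to $c$. No exceptional pair has $\operatorname{mult}Y=4$.

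*Case 3: the points lie on the line $x=0$, and $F_t$ has level less than $12$ there.* Then $P$ is simple, and $c(P)\le w(T)-2=c(X)$ by Proposition 2.6 and (2.1). The curve $\{f_t=0\}$ is obtained by blowing up $P$ and subtracting twice the exceptional line from the total transform. This gives the following possibilities, where $\mathbf D_3=\mathbf A_3$ and $\mathbf D_2$ stands for two nodes.

| $P$ | $\mathbf A_n$ | $\mathbf D_n$ | $\mathbf E_6$ | $\mathbf E_7$ | $\mathbf E_8$ |
|---|---|---|---|---|---|
| $Y$ | $\mathbf A_{n-2}$ | $\mathbf A_1$ or $\mathbf D_{n-2}$ | $\mathbf A_5$ | $\mathbf D_6$ | $\mathbf E_7$ |

In each case $c(Y)<c(P)\le c(X)$ and $\ell(Y)<12\le\ell(X)$. The only exceptional pairs with $Y$ simple are $(\mathbf Z_{0,p},\mathbf D_{p+7})$. They would require $P=\mathbf D_{p+9}$, which is impossible because $c(\mathbf Z_{0,p})=p+8$.

*(3) implies (2).* Suppose that $\operatorname{mult}Y=4$, and let $Y'$ be the triple point obtained from $Y$ by removing a branch with simple tangent. By the case of triple points, there are monic cubics $g_\nu\to g$ with points of type $Y'$ over $x_\nu\to0$. The functions $(x-x_\nu)g_\nu$ give the required deformation.

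Suppose that $\operatorname{mult}Y\le3$. By (4.2), one has $\ell(T(Y))\le\ell(T)$ and $w(T(Y))\le w(T)-2$. Untwist both types $\lfloor\ell(Y)/6\rfloor$ times. The result appears in (4.1) exactly when $(X,Y)$ is exceptional. Hence, by Proposition 4.2 and Lemma 2.3(1), the pair $(x^2A,x^3B)$ deforms to $(T(Y),T'')$ with $T''$ singular.

The singular point corresponding to $T''$ tends to the origin, and we move it there by a translation in $x$ and $\eta$. The equations $F_\nu$ then have the form (4.3). By the maximum principle, the coefficients of $f_\nu=F_\nu(x,xy)/x^2$ converge to those of $f$. Each curve $\{f_\nu=0\}$ has a point of type $Y$ over a point $x_\nu\ne0$, with $x_\nu\to0$.

It remains to check that these points tend to the origin. Close the curves up in the product of the $x$-disk with $\mathbb P^1$. The limit curve is the line $x=0$ together with $\{g=0\}$, which meets this line only at $y=0$. So the origin is its only singular point over $x=0$, and the singular points of $f_\nu$ can accumulate nowhere else on this line. ∎

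**4.4. Remark.** The equivalence of (1) and (2) fails for collections of singular points, as F. Pham's example [P] shows. The germ $y^3+x^9$, of type $\mathbf J_{3,0}$, deforms to $y^3+x^4(x-t)^5$, which has points $\mathbf E_6$ and $\mathbf E_8$. These two points require at least $3+4$ zeros of $A$, whereas a general germ of type $\mathbf J_{3,0}$ has $\operatorname{ord}A=6$.

## 5. An application to curves of bidegree $(3,b)$

**5.1. Proof of Theorem 1.3.** Take the first skeleton of Lemma 3.2 with $\ell=2b$, and let $\varphi$ be its function. Place $x=\infty$ at the special vertex or, if there is none, at any point with $\varphi\ne0,1,\infty$. Let $\Delta$ be the denominator of $\varphi$, which has degree $2b$. Then $\varphi\Delta=A^3$ and $(\varphi-1)\Delta=B^2$ for polynomials with $\deg A\le2b/3$ and $\deg B\le b$. The curve $y^3-3Ay+2B=0$ has bidegree $(3,b)$ and a point of type $\mathbf A_n$ with
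$$n=w(2b,0)-2=\lfloor(5b-4)/3\rfloor .$$

Conversely, let a polynomial $F$ of bidegree $(3,b)$ have a point of type $\mathbf A_n$ over $x_0$. Since $b\ge3$, we may assume that $n\ge4$.

Suppose that $F$ contains the monomial $y^3$. Then it is given by polynomials $A$, $B$ with the above bounds on the degrees. One has $\Delta\not\equiv0$, since a nonreduced monic cubic has no isolated singular points. The type at $x_0$ is $(0,n+1)$. Following Davenport's argument, consider the identity
$$A\Delta'-3A'\Delta=BW,\qquad W=3A'B-2AB'.$$
It shows that $W$ vanishes at $x_0$ to order exactly $n$. One has $\deg W\le\lfloor2b/3\rfloor+b-1$, and the term of this degree cancels if $3\mid b$. Hence $n\le(5b-4)/3$.

Suppose now that $F=a_0y^2+a_1y+a_2$. If $a_0(x_0)=0$, then $F(x_0,y)$ has degree at most one and a double root, so it vanishes identically. The line $x=x_0$ is then a branch of the singular point, and it meets the other branch with multiplicity at most two. This gives $n\le3$, contrary to our assumption. Therefore $a_0(x_0)\ne0$, and
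$$n+1=\operatorname{ord}_{x_0}(a_1^2-4a_0a_2)\le 4b/3 .$$
This again gives $n\le(5b-4)/3$. ∎
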